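# SHARP ERROR BOUNDS FOR REGRESSION-BASED MONTE CARLO APPROXIMATION OF BSDES WITH ONE SET OF PATHS

Claude

*Autonomous unpublished manuscript*

We study the approximation of a backward stochastic differential equation by regressions on $K$ functions at $N$ dates, all computed from the same $M$ simulated paths. For a modification of the scheme of Gobet, Lemor and Warin, the statistical error for bounded solutions is shown to be of order $K/M$. It contains no factor $N$ and no logarithm, and it requires no condition on the bases. We also determine the best distribution-free trade-off between this error and the accumulation of projection errors, with a matching lower bound.

*AMS subject classifications.* 60H10, 65C30, 62G08.

*Key words and phrases.* Backward stochastic differential equations, least squares Monte Carlo, leverage, minimax rate.

## 1. Introduction

Let $W$ be a $q$-dimensional Brownian motion with augmented filtration $(\mathcal F_t)$. We consider the decoupled forward–backward system

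$$S_t=S_0+\int_0^t b(s,S_s)\,ds+\int_0^t\sigma(s,S_s)\,dW_s,\tag{1}$$

$$Y_t=\Phi(\mathbf S)+\int_t^T f(s,S_s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dW_s,\tag{2}$$

where $Y$ is scalar and $\Phi$ may depend on the whole path $\mathbf S$. Gobet, Lemor and Warin [11] approximate $(Y,Z)$ at $N$ dates by least squares regressions on $K$ functions, using the same $M$ paths at every date. Their main result, Theorem 3 in [11], bounds the error caused by the simulations. Our purpose is to find the optimal form of such a bound.

*Error bounds for regression schemes.* Let $\alpha$ be the largest mean square distance from $Y$ to the regression space over the $N$ dates. The table gives the orders of the squared errors. It omits the time discretization error and the projection error on $Z$, which are common to all rows. Except in the first row, the solution is bounded or localized. The parameter $L\in[1,N]$ is chosen by the user.

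| Scheme | Sets of $M$ paths | Statistical term | Projection term for $Y$ |
|---|---|---|---|
| Gobet, Lemor, Warin [11] | one | at least $N^2K^3/M$ | $N\alpha$ |
| Lemor, Gobet, Warin [15] | one | $NK\log M/M$, if $M\gtrsim N^3K^2$ | $N\alpha$ |
| Gobet, Turkedjiev [12] | one per date | $NK\log M/M$ | $\alpha$ |
| Bender, Meyer [4] | one per date | $(N+N^2/L^2)K\log M/M$ | $(N/L)\alpha$ |
| Theorem 3 below | one | $LK/M$ | $(N/L)\alpha$ |

The bound in [11] also involves fourth moments of the orthonormalized bases. Gobet and Lemor [10] expected the estimates of [15] not to be optimal and left their improvement open.

When Malliavin weights are available, as for elliptic diffusions, the factor $N$ can be removed, but one still needs a new set of paths at each date [13]. A multilevel method gains one power of $N$ for a zero driver [2]. Multilevel Picard methods [14] compute pointwise values and are not regression schemes; we make no comparison with them.

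*Results.* With $L=1$, Theorem 3 gives the statistical error $K/M$ of a single regression, for any number of dates, any Lipschitz driver and any bases. One would like to have $K/M+\alpha$, that is, no accumulation of either error. Optimizing $L$ gives

$$\frac KM+\alpha+\sqrt{\frac{\alpha NK}{M}}.\tag{3}$$

Theorem 4 shows that the last term cannot be removed by any estimator based on the $M$ paths, uniformly over terminal values and bases. It does disappear when the bases satisfy a standard incoherence condition and $M$ is large enough for it (Corollary 1). For hypercube bases in dimension $d'$, the cost of a squared error $1/N$ becomes $N^{d'+2}$, against $N^{2d'+4}$ and $N^{d'+4}$ in [10, 15].

Several ingredients of the scheme are known. The joint regression for $(Y,Z)$ comes from [11], multistep responses from [3, 12], and the centering of the regression for $Z$ from [1]. The estimated stochastic integral serves as a control variate in [2, 8, 19].

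The new point is to arrange these so that errors are transported by contractions of $\mathbb R^M$ that are adapted to the filtration of the simulations. The simulation noise then adds up as a martingale, although all regressions use the same paths. Martingale decompositions play a related role in policy evaluation [6].

*Organization of the paper.* Section 2 describes the scheme. Its error is analyzed in three steps: time discretization (Section 3), error along the simulated paths (Section 4) and error along a new path (Section 5). Section 6 proves the lower bound, and Section 7 discusses the choice of parameters.

## 2. Assumptions, notation and the numerical scheme

### 2.1. Standing assumptions

The hypotheses are those of [11].

- **(H1)** The coefficients $b$ and $\sigma$ are Lipschitz in $(t,x)$.
- **(H2)** For some $C_f>0$,
$$|f(t,x,y,z)-f(t',x',y',z')|\le C_f\big(|t-t'|^{1/2}+|x-x'|+|y-y'|+|z-z'|\big).$$
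- **(H3)** The functional $\Phi$ is Lipschitz for the supremum norm.

Put $h=T/N$, $t_k=kh$, $\Delta W_k=W_{t_{k+1}}-W_{t_k}$ and $\mathbb E_k=\mathbb E(\cdot\,|\mathcal F_{t_k})$. Throughout,
$$h\le\min\{1,(8C_f)^{-2}\}.$$

Let $S^N_k$ be the Euler scheme for (1). Let $X_k$ be an $\mathcal F_{t_k}$-measurable random vector that contains $S^N_k$ and can be simulated; in [11] it is the Markov chain $P^N_{t_k}$. The terminal value is approximated by a square integrable function $\Phi^N$ of $X_N$. The discrete BSDE is $Y^N_N=\Phi^N$ and

$$Z^N_k=h^{-1}\mathbb E_k(Y^N_{k+1}\Delta W_k),\qquad Y^N_k=\mathbb E_kY^N_{k+1}+hf_k,\qquad f_k=f(t_k,S^N_k,Y^N_k,Z^N_k).$$

It can be written

$$Y^N_{k+1}=Y^N_k-hf_k+Z^N_k\cdot\Delta W_k+\beta_k,\qquad \mathbb E_k\beta_k=0.\tag{4}$$

We set $\varepsilon_N=\sum_k\mathbb E\beta_k^2+h^2\sum_k\mathbb Ef_k^2$. Sums and maxima over $k$ run from $0$ to $N-1$.

Theorems 2 and 3 use only (H2) and the square integrability of $S^N_k$ and $\Phi^N$. In those theorems, $C$ depends only on $C_f,T,q$. Elsewhere it may also depend on the coefficients in (H1)–(H3). It never depends on $N,K,M$ or the bases.

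### 2.2. Notation

**Function spaces.** At date $k$ we are given a vector space $V_k$ of measurable functions of $X_k$, of dimension at most $K$. Nothing else is assumed about it. The $q+1$ bases of [11] are covered by taking the sum of their spans. The projection errors are

$$a_k=\inf_{\varphi\in V_k}\mathbb E|Y^N_k-\varphi(X_k)|^2,\qquad a'_k=\inf_{\varphi\in V_k^q}\mathbb E|Z^N_k-\varphi(X_k)|^2.$$

**Simulations.** We use $M$ independent copies $(X^m_k,\Delta W^m_k)_k$ of the path. Let $\mathcal G_k$ be the $\sigma$-field generated by the $M$ Brownian motions up to time $t_k$.

For $v$ in $\mathbb R^M$ or $(\mathbb R^q)^M$, put $|v|_M^2=M^{-1}\sum_m|v^m|^2$, with inner product $\langle\cdot,\cdot\rangle$. Products of such vectors are taken path by path. The sampled values of $Y^N_k,Z^N_k,f_k,\beta_k$ are denoted $\mathbf Y_k,\mathbf Z_k,\mathbf f_k,\boldsymbol\beta_k$.

Let $\Pi_k$ be the orthogonal projector of $\mathbb R^M$ onto
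$$E_k=\{(\varphi(X^m_k))_m:\varphi\in V_k\},$$
and let $\Pi_k^\perp=I-\Pi_k$. Both are $\mathcal G_k$-measurable, and they act on $(\mathbb R^q)^M$ componentwise. Comparing with a fixed element of $V_k$ gives

$$\mathbb E|\Pi_k^\perp\mathbf Y_k|_M^2\le a_k,\qquad \mathbb E|\Pi_k^\perp\mathbf Z_k|_M^2\le a'_k.\tag{5}$$

**Leverages.** The leverage of path $m$ at date $k$ is $\ell^m_k=(\Pi_k)_{mm}\in[0,1]$. The leverages sum to at most $K$, so $\mathbb E\ell^m_k\le K/M$ by exchangeability. For $\lambda\in(0,1]$, put

$$\chi^m_k=\mathbf 1_{\{\ell^m_k\le\lambda\}},\qquad \pi_\lambda=\frac1N\sum_k\mathbb P(\ell^1_k>\lambda).$$

Then $\pi_1=0$ and $\pi_\lambda\le K/(\lambda M)$. The parameter $L$ of the introduction is $1/\lambda$.

**Truncations.** For $R>0$, $[\,\cdot\,]_R$ clips each coordinate to $[-R,R]$.

### 2.3. The numerical scheme

Fix $\lambda$ and $R$. The scheme propagates a response vector $U_k\in\mathbb R^M$.

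*Initialization.* Set $U_N^m=\Phi^N(X^m_N)$.

*Backward step at date $k<N$.*

1. Let $\hat y_k\in V_k$ be a least squares fit of $U_{k+1}$. Its sampled values are $\hat{\mathbf Y}_k=\Pi_kU_{k+1}$.

2. Let $(\tilde y,\tilde z)\in V_k\times V_k^q$ minimize
$$\sum_{m=1}^M\Big\{\big(U^m_{k+1}-y(X^m_k)-\chi^m_k\,z(X^m_k)\cdot\Delta W^m_k\big)^2+\frac h3|z(X^m_k)|^2\Big\}.\tag{6}$$
Set $\hat z_k=\frac43\tilde z$, with sampled values $\hat{\mathbf Z}_k$.

3. With $\hat{\mathbf f}^m_k=f(t_k,S^{N,m}_k,\hat{\mathbf Y}^m_k,\hat{\mathbf Z}^m_k)$, set
$$U_k=U_{k+1}+h\hat{\mathbf f}_k-\Pi_k^\perp\big(\chi_k\,\hat{\mathbf Z}_k\cdot\Delta W_k\big).\tag{7}$$

*Output.* Along a new path $X$, independent of the simulations, set
$$Y^{N,M}_k=[\hat y_k(X_k)]_R,\qquad Z^{N,M}_k=[\hat z_k(X_k)]_R.$$

The sampled values are always uniquely determined. If the coefficients are not, any measurable choice is allowed, for instance the one of minimal norm. For $\lambda=1$, problem (6) has the same regressors as the scheme of [11]. The factor $4/3$ compensates for the shrinkage caused by the penalty. There are no Picard iterations, and truncation is applied only to the output.

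## 3. Approximation results: step 1

Put $\mathcal E_N=(1+|S_0|^2)h+\mathbb E|\Phi(\mathbf S)-\Phi^N|^2$. The following is Theorem 1 of [11], which rests on the work of Zhang [21].

**Theorem 1.** *Under (H1)–(H3) and for $h$ small enough,*
$$\max_k\mathbb E|Y_{t_k}-Y^N_k|^2+\sum_k\int_{t_k}^{t_{k+1}}\mathbb E|Z_t-Z^N_k|^2dt\le C\mathcal E_N.$$

It implies that $\varepsilon_N$ is no larger than the discretization error.

**Proposition 1.** *Under the same assumptions, $\varepsilon_N\le C\mathcal E_N$.*

*Proof.* Write $F_t=f(t,S_t,Y_t,Z_t)$. The standard estimates for (1)–(2) and for the Euler scheme give $\mathbb E\int_0^TF_t^2dt\le C(1+|S_0|^2)$ and
$$\sum_k\int_{t_k}^{t_{k+1}}\mathbb E\big(|S_t-S^N_k|^2+|Y_t-Y_{t_k}|^2\big)dt\le C(1+|S_0|^2)h.$$
With (H2) and Theorem 1, we obtain
$$\sum_k\int_{t_k}^{t_{k+1}}\mathbb E|f_k-F_t|^2dt\le C\mathcal E_N.$$
In particular $h^2\sum_k\mathbb Ef_k^2\le C\mathcal E_N$.

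Next, sum (4) over $k$ and subtract (2) at time $0$:
$$\sum_k\beta_k=(\Phi^N-\Phi(\mathbf S))-(Y^N_0-Y_0)+\sum_k\int_{t_k}^{t_{k+1}}\big\{(f_k-F_t)\,dt-(Z^N_k-Z_t)\,dW_t\big\}.$$
The second moment of the right side is at most $C\mathcal E_N$. That of the left side equals $\sum_k\mathbb E\beta_k^2$, by orthogonality. ∎

## 4. Approximation results: step 2

We now bound the error along the simulated paths. Define

$$\Delta=\varepsilon_N+h\sum_ka'_k+(h+\lambda)\sum_ka_k+R^2\Big(\frac KM+\pi_\lambda\Big)+h\sum_k\mathbb E(|Z^N_k|-R)_+^2.\tag{8}$$

**Theorem 2.** *For all $K,M\ge1$, $\lambda\in(0,1]$, $R>0$ and $k<N$,*
$$\mathbb E|\hat{\mathbf Y}_k-\mathbf Y_k|_M^2\le C(\Delta+a_k),\qquad h\sum_j\mathbb E|\hat{\mathbf Z}_j-\mathbf Z_j|_M^2\le C\Delta.$$

The proof splits the error into two parts. The first is driven by martingale increments, and its conditional mean is zero. The second depends on the future of all the paths, but it can be controlled by a pathwise inequality.

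*Proof.* Put $\xi_k=\Delta W_k/\sqrt h$ and $\eta_k=\chi_k\xi_k$, both in $(\mathbb R^q)^M$. Define $A_k:E_k^q\to\mathbb R^M$, whose adjoint is also displayed, by
$$A_kz=\Pi_k^\perp(\eta_k\cdot z),\qquad A_k^*v=\big(\Pi_k(\eta_{l,k}\,\Pi_k^\perp v)\big)_{1\le l\le q}.$$
Let $G_k=A_k^*A_k$. These operators are $\mathcal G_{k+1}$-measurable, and $\Pi_kA_k=0$.

*Step 1: equations for the error.* After minimization in $y$, problem (6) consists in minimizing $|\Pi_k^\perp U_{k+1}-A_k\zeta|_M^2+\frac13|\zeta|_M^2$, where $\zeta$ is the sampled value of $\sqrt h\,z$. The normal equations and (7) therefore read

$$(I+3G_k)\sqrt h\,\hat{\mathbf Z}_k=4A_k^*U_{k+1},\qquad U_k=U_{k+1}+h\hat{\mathbf f}_k-A_k\sqrt h\,\hat{\mathbf Z}_k.\tag{9}$$

Introduce
$$e_k=U_k-\mathbf Y_k,\qquad z_k=\sqrt h\,\Pi_k\mathbf Z_k,\qquad \delta_k=\sqrt h\,\hat{\mathbf Z}_k-z_k,$$
and the perturbations
$$\mu_k=\boldsymbol\beta_k+\sqrt h\,\mathbf Z_k\cdot\xi_k-A_kz_k,\qquad s_k=\mu_k-h\mathbf f_k,\qquad w_k=A_k^*\mathbf Y_k+\tfrac14(G_k-I)z_k.$$
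The vector $\mu_k$ is $\mathcal G_{k+1}$-measurable. Since $A_k$ is linear in $\xi_k$ with $\mathcal G_k$-measurable coefficients, $\mathbb E(\mu_k|\mathcal G_k)=0$.

By (4), $U_{k+1}=\mathbf Y_k+A_kz_k+e_{k+1}+s_k$. We have $e_N=0$, and substitution in (9) yields

$$(I+3G_k)\delta_k=4A_k^*(e_{k+1}+s_k)+4w_k,\tag{10}$$

$$e_k=e_{k+1}-A_k\delta_k+\mu_k+h(\hat{\mathbf f}_k-\mathbf f_k).\tag{11}$$

The errors to be estimated are

$$\hat{\mathbf Y}_k-\mathbf Y_k=\Pi_k(e_{k+1}+s_k)-\Pi_k^\perp\mathbf Y_k,\qquad \sqrt h(\hat{\mathbf Z}_k-\mathbf Z_k)=\delta_k-\sqrt h\,\Pi_k^\perp\mathbf Z_k.\tag{12}$$

In each identity, the two terms on the right are orthogonal.

*Step 2: a pathwise energy inequality.*

**Lemma 1.** *Let $A$ be a linear map between Euclidean spaces. If $(I+3A^*A)\delta=4A^*(v+s)+4w$, then*
$$|v-A\delta|^2+\tfrac14|\delta|^2\le|v|^2+2|s|^2+4|w|^2.$$

*Proof.* Taking the inner product of the equation with $\delta$ gives
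$$4\langle v,A\delta\rangle=|\delta|^2+3|A\delta|^2-4\langle s,A\delta\rangle-4\langle w,\delta\rangle.$$
Hence
$$|v-A\delta|^2=|v|^2-\tfrac12|\delta|^2-\tfrac12|A\delta|^2+2\langle s,A\delta\rangle+2\langle w,\delta\rangle.$$
Now use $2\langle s,A\delta\rangle\le2|s|^2+\frac12|A\delta|^2$ and $2\langle w,\delta\rangle\le4|w|^2+\frac14|\delta|^2$. ∎

No bound on $A$ is required. This is why we need no event on which the empirical Gram matrices are well conditioned.

*Step 3: size of the perturbations.* We claim that

$$\sum_k\mathbb E\big(|\mu_k|_M^2+|s_k|_M^2+|w_k|_M^2\big)\le C\Delta.\tag{13}$$

Fix $k$, drop it from the notation, and write $\mathbb E'$ for expectation given $\mathcal G_k$. If the coordinates of $u$ are conditionally independent and centered, then

$$\mathbb E'|\Pi u|_M^2=\frac1M\sum_m\ell^m\,\mathbb E'(u^m)^2.\tag{14}$$

Put
$$\rho^m=\chi^m\ell^m+1-\chi^m\in[0,1],\qquad \|z\|_\rho^2=\frac1M\sum_m\rho^m|z^m|^2.$$

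First, we have
$$\mu=\boldsymbol\beta+\sqrt h\,(\Pi^\perp\mathbf Z)\cdot\xi+(1-\chi)z\cdot\xi+\Pi(\eta\cdot z).$$
Applying (14) to the last term gives
$$\mathbb E'|\mu|_M^2\le4\big(\mathbb E'|\boldsymbol\beta|_M^2+h|\Pi^\perp\mathbf Z|_M^2+\|z\|_\rho^2\big).$$

Second, $\Pi^\perp\mathbf Y$ is $\mathcal G_k$-measurable and $\chi^m\ell^m\le\lambda$. Hence (14) gives
$$\mathbb E'|A^*\mathbf Y|_M^2\le q\lambda|\Pi^\perp\mathbf Y|_M^2.$$

Third, since $\Pi z_l=z_l$,
$$(Gz-z)_l=\Pi\big[\chi\{\xi_l(\xi\cdot z)-z_l\}\big]-\Pi\big[(1-\chi)z_l\big]-\Pi\big[\eta_l\,\Pi(\eta\cdot z)\big].$$
We bound the conditional mean squares of the three terms.

- The variable $\xi^m_l(\xi^m\cdot z^m)-z_l^m$ is centered, with variance at most $2|z^m|^2$. By (14), the first term contributes at most $2\|z\|_\rho^2$.
- The second contributes at most $\|z\|_\rho^2$, because $\Pi$ is a contraction.
- In the third, remove the outer $\Pi$. The variables $\xi^m_l$ and $(\Pi(\eta\cdot z))^m$ are conditionally centered Gaussian. By Cauchy–Schwarz, the mean of the product of their squares is at most three times the product of their variances. The contribution is thus at most $3\mathbb E'|\Pi(\eta\cdot z)|_M^2\le3\|z\|_\rho^2$.

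It follows that $\mathbb E'|Gz-z|_M^2\le18q\|z\|_\rho^2$.

Finally, $z=\sqrt h(\mathbf Z-\Pi^\perp\mathbf Z)$ and $\rho^m\le\min\{1,\ell^m+\mathbf 1_{\{\ell^m>\lambda\}}\}$. Using also $|\mathbf Z^m|^2\le2R^2+2(|\mathbf Z^m|-R)_+^2$, we get
$$\mathbb E\|z\|_\rho^2\le2ha'_k+4hR^2\Big(\frac KM+\mathbb P(\ell^1_k>\lambda)\Big)+4h\,\mathbb E(|Z^N_k|-R)_+^2.$$
Summing these estimates over $k$ and using (5) proves (13).

*Step 4: the martingale part.* Set $x_N=0$ and
$$\delta'_k=4(I+3G_k)^{-1}A_k^*x_{k+1},\qquad x_k=x_{k+1}-A_k\delta'_k+\mu_k.$$
Thus $x_k=\Gamma_kx_{k+1}+\mu_k$, where
$$\Gamma_k=I-4A_k(I+3G_k)^{-1}A_k^*.$$
The matrix $\Gamma_k$ is $\mathcal G_{k+1}$-measurable. It is a contraction by Lemma 1 with $s=w=0$.

We show by backward induction that $\mathbb E(x_k|\mathcal G_k)=0$. If this holds at $k+1$, then
$$\mathbb E(\Gamma_kx_{k+1}|\mathcal G_{k+1})=\Gamma_k\,\mathbb E(x_{k+1}|\mathcal G_{k+1})=0,$$
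and it holds at $k$ because $\mathbb E(\mu_k|\mathcal G_k)=0$.

The same identity gives $\mathbb E\langle\Gamma_kx_{k+1},\mu_k\rangle=0$. Lemma 1 therefore yields
$$\mathbb E|x_k|_M^2+\tfrac14\mathbb E|\delta'_k|_M^2\le\mathbb E|x_{k+1}|_M^2+\mathbb E|\mu_k|_M^2.$$
By (13),

$$\max_k\mathbb E|x_k|_M^2+\sum_k\mathbb E|\delta'_k|_M^2\le C\Delta.\tag{15}$$

*Step 5: the remainder.* Put $r_k=e_k-x_k$ and $\delta''_k=\delta_k-\delta'_k$. Then $r_N=0$, and (10)–(11) give
$$(I+3G_k)\delta''_k=4A_k^*(r_{k+1}+s_k)+4w_k,\qquad r_k=r_{k+1}-A_k\delta''_k+h(\hat{\mathbf f}_k-\mathbf f_k).$$

Take $\gamma=64C_f^2$, so that $\gamma h\le1$. We apply the inequality $|u+v|^2\le(1+\gamma h)|u|^2+(1+\frac1{\gamma h})|v|^2$, then Lemma 1 and (H2). This gives

$$|r_k|_M^2+\tfrac14|\delta''_k|_M^2\le(1+\gamma h)|r_{k+1}|_M^2+4|s_k|_M^2+8|w_k|_M^2+\frac h{16}\big(|\hat{\mathbf Y}_k-\mathbf Y_k|_M^2+|\hat{\mathbf Z}_k-\mathbf Z_k|_M^2\big).$$

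From (12),

$$\begin{aligned}|\hat{\mathbf Y}_k-\mathbf Y_k|_M^2&\le3\big(|x_{k+1}|_M^2+|r_{k+1}|_M^2+|s_k|_M^2\big)+|\Pi_k^\perp\mathbf Y_k|_M^2,\\ h|\hat{\mathbf Z}_k-\mathbf Z_k|_M^2&\le2|\delta'_k|_M^2+2|\delta''_k|_M^2+h|\Pi_k^\perp\mathbf Z_k|_M^2.\end{aligned}\tag{16}$$

The resulting term $\frac18|\delta''_k|_M^2$ is absorbed on the left. Taking expectations,
$$\mathbb E|r_k|_M^2+\tfrac18\mathbb E|\delta''_k|_M^2\le(1+Ch)\,\mathbb E|r_{k+1}|_M^2+Cc_k,$$
where
$$c_k=\mathbb E\big(|s_k|_M^2+|w_k|_M^2+|\delta'_k|_M^2+h|x_{k+1}|_M^2\big)+h(a_k+a'_k).$$

By (13) and (15), $\sum_kc_k\le C\Delta$. The discrete Gronwall lemma gives
$$\max_k\mathbb E|r_k|_M^2+\sum_k\mathbb E|\delta''_k|_M^2\le C\Delta.$$
Inserting this bound, (5), (13) and (15) into (16) completes the proof of Theorem 2. ∎

## 5. Approximation results: step 3

We can now state the main result, which replaces Theorems 2 and 3 of [11] taken together. Expectations are over both the simulations and the new path.

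**Theorem 3.** *Assume (H2), with $S^N_k$ and $\Phi^N$ square integrable, and let $\Delta$ be given by (8). For arbitrary spaces $V_k$ of dimension at most $K$, and all $M\ge1$, $\lambda\in(0,1]$, $R>0$ and $k<N$,*
$$\mathbb E|Y^{N,M}_k-Y^N_k|^2\le C\big(\Delta+a_k+\mathbb E(|Y^N_k|-R)_+^2\big),$$
$$h\sum_j\mathbb E|Z^{N,M}_j-Z^N_j|^2\le C\Delta.$$
*The constant depends only on $C_f,T,q$.*

To express this for the solution of (2), put
$$\mathrm{Err}=\max_k\mathbb E|Y_{t_k}-Y^{N,M}_k|^2+\sum_k\int_{t_k}^{t_{k+1}}\mathbb E|Z_t-Z^{N,M}_k|^2dt,$$
$$\tau(R)=\sup_t\mathbb E(|Y_t|-R)_+^2+\int_0^T\mathbb E(|Z_t|-R)_+^2dt,$$
$$\mathcal B=\mathcal E_N+h\sum_ka'_k+\frac{R^2K}M+\tau(R).$$

**Corollary 1.** *Assume (H1)–(H3), let $h$ be small enough, and let $\alpha\ge\max_ka_k$.*

*(a) For $\lambda=1$,*
$$\mathrm{Err}\le C\Big(\mathcal B+\sum_ka_k\Big).$$

*(b) For $\lambda=\min\{1,R\sqrt{K/(\alpha NM)}\}$,*
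$$\mathrm{Err}\le C\Big(\mathcal B+\alpha+R\sqrt{\alpha NK/M}\Big).$$

*(c) Suppose that each $V_k$ has a basis $p_k$, orthonormal for the law of $X_k$, with $|p_k|^2\le\kappa$. If $M\ge\kappa\max(2N,7\log M)$ and $\lambda=1/N$, then*
$$\mathrm{Err}\le C(\mathcal B+\alpha).$$

If $Y$ and $Z$ are bounded by $R$, then $\tau(R)=0$ and the statistical term in $\mathcal B$ is $R^2K/M$. In general, (H1)–(H3) imply that $Y_t$ and $Z_t$ are bounded in every $L^p$, uniformly in (almost every) $t$ [21]. Then $\tau(R)\le C_pR^{2-p}$, and the choice $R=(M/K)^{1/p}$ gives
$$\frac{R^2K}M+\tau(R)\le C_p\Big(\frac KM\Big)^{1-2/p}\qquad\text{for every }p>2.$$

The projection terms in (a) are those of Theorem 2 in [11]. The condition in (c) is the usual stability condition for least squares [5]. It holds with $\kappa=K$ for indicators of equiprobable cells.

The passage from simulated paths to a new path usually relies on covering numbers and costs a factor $\log M$. For one regression on independent data, this factor is removed in [7, 18] by a leave-one-out argument. Our responses depend on all the paths, so we need an inequality that is uniform over the regression space. We obtain it by combining the leverage argument of [7, 18] with symmetrization in the presence of a quadratic offset, as in [16].

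**Lemma 2.** *Let $V$ be a space of measurable functions of dimension at most $K$, where $K\ge1$. Let $X^1,\dots,X^M$ be independent with law $\nu$. For every $B>0$,*
$$\mathbb E\sup_{\varphi\in V}\Big\{\int\min(\varphi^2,B^2)\,d\nu-\frac3M\sum_{m=1}^M\varphi(X^m)^2\Big\}\le\frac{16B^2K}M.$$

*Proof.* By scaling, take $B=1$. The case $M=1$ is trivial. Otherwise let $n=\lfloor M/2\rfloor$, so that $1/n\le3/M$. Define
$$\|\varphi\|^2=\sum_{m\le n}\varphi(X^m)^2,\qquad g(x)=\sup\{\varphi(x)^2:\varphi\in V,\ \|\varphi\|\le1\}\in[0,\infty].$$
The leverage of $x$ in the sample $X^1,\dots,X^n,x$ is $g(x)/(1+g(x))$. Exchangeability of $n+1$ points therefore gives

$$\mathbb E\int\min(g,1)\,d\nu\le\frac{2K}{n+1}\le\frac{4K}M.\tag{17}$$

Condition on $X^1,\dots,X^n$. Put $D=\{g\le1\}$, $\psi(t)=\min(t^2,1)$ and $\varphi_D=\varphi\mathbf 1_D$. The supremum in the statement is at most $\nu(D^c)+H$, where
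$$H=\sup_\varphi\Big\{\int\psi(\varphi_D)\,d\nu-\frac1n\sum_{i=1}^n\psi(\varphi_D(X^{n+i}))-\frac{\|\varphi\|^2}n\Big\}.$$

Let $\epsilon_i$ be independent random signs. Symmetrization, with half of the last term assigned to each sample, gives the first inequality below:
$$\begin{aligned}\mathbb EH&\le\frac2n\,\mathbb E\sup_\varphi\Big\{\sum_i\epsilon_i\,\psi(\varphi_D(X^{n+i}))-\frac{\|\varphi\|^2}2\Big\}\\&\le\frac2n\,\mathbb E\sup_\varphi\Big\{2\sum_i\epsilon_i\,\varphi_D(X^{n+i})-\frac{\|\varphi\|^2}2\Big\}.\end{aligned}$$
The second is the contraction principle with an additive term [17], applied to the 2-Lipschitz function $\psi$. It follows by averaging over one sign at a time, since for any real functions $t$ and $c$ of $\varphi$,
$$\sup_{\varphi,\varphi'}\{\psi(t(\varphi))-\psi(t(\varphi'))+c(\varphi)+c(\varphi')\}\le\sup_{\varphi,\varphi'}\{2t(\varphi)-2t(\varphi')+c(\varphi)+c(\varphi')\}.$$

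For $x\in D$, evaluation at $x$ is a linear form of squared norm $g(x)$ on the Euclidean space $V/\{\|\varphi\|=0\}$. Let $v_i$ be the vector representing $\varphi\mapsto\varphi_D(X^{n+i})$. The last supremum equals $2\|\sum_i\epsilon_iv_i\|^2$, whose mean is $2n\int_Dg\,d\nu$. Hence
$$\nu(D^c)+\mathbb EH\le\nu(D^c)+4\int_Dg\,d\nu\le4\int\min(g,1)\,d\nu.$$
Now remove the conditioning and apply (17). ∎

*Proof of Theorem 3.* Let $\zeta$ be $Y^N_k$ or a component of $Z^N_k$. Let $\hat\varphi\in V_k$ be its estimate before truncation, and fix any $\varphi\in V_k$. Then
$$|[\hat\varphi]_R-\zeta|\le\min(|\hat\varphi-\varphi|,2R)+|\varphi-\zeta|+(|\zeta|-R)_+.$$
Since Lemma 2 is uniform over $V_k$, it applies to the random function $\hat\varphi-\varphi$. With $B=2R$, it gives
$$\mathbb E|[\hat\varphi]_R-\zeta|^2\le18\,\mathbb E|\hat\varphi-\zeta|_M^2+21\,\mathbb E|\varphi-\zeta|^2+\frac{192R^2K}M+3\,\mathbb E(|\zeta|-R)_+^2.$$
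Take the infimum over $\varphi$ and apply Theorem 2. For $Z$, sum over the components and the dates, with weight $h$. ∎

*Proof of Corollary 1.* The map $x\mapsto(|x|-R)_+$ is 1-Lipschitz. By Theorem 1, the tail terms in Theorem 3 are therefore at most $C(\tau(R)+\mathcal E_N)$. Theorems 1 and 3 and Proposition 1 give
$$\mathrm{Err}\le C\Big(\mathcal B+\max_ka_k+\lambda\sum_ka_k+R^2\pi_\lambda\Big).$$
Statement (a) follows from $\pi_1=0$, and (b) from $\pi_\lambda\le K/(\lambda M)$.

For (c), the matrix Chernoff inequality [20] shows that
$$\mathbb P\Big(\lambda_{\min}\Big(\frac1M\sum_mp_k(X^m_k)p_k(X^m_k)^*\Big)<\frac12\Big)\le K\Big(\frac2e\Big)^{M/(2\kappa)}\le\frac KM.$$
Outside this event, all leverages at date $k$ are at most $2\kappa/M\le1/N$. Thus $\pi_{1/N}\le K/M$. ∎

## 6. Optimality of the bounds

The term $K/M$ is already attained by the scheme for $S=W$, $q=1$, $f=0$ and $\Phi^N=W_T$. At each date $k\ge1$, partition $\mathbb R$ into $J+1$ cells, of which $J<M$ have probability $1/M$. Take the functions that are affine on each cell, so that $K=2J+2$, and take the constants at date $0$.

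Then $\varepsilon_N=a_k=a'_k=0$. The minimal norm estimate of $Z=1$ vanishes on every cell that contains no simulated point. For $M\ge2$, the squared error on $Z$ is therefore at least $(T-h)J/(4M)$.

We next show that the full rate (3) is needed for every estimator. Take $T=q=1$ and $f=0$. A *problem* consists of a terminal value $\Phi^N$ and of $\mathcal F_{t_k}$-measurable vectors $p_k\in\mathbb R^K$, whose coordinates span $V_k$. Let $\mathcal C(\alpha)$ be the class of problems satisfying
$$|Z^N_k|\le1,\qquad\varepsilon_N=0,\qquad a'_k=0,\qquad a_k\le\alpha\qquad(k<N).$$

An *estimator* of $Z^N_k$ is any measurable function $\tilde Z_k$ of two inputs:

- the increments, basis values and terminal values of the $M$ simulated paths;
- the past $(\Delta W_j)_{j<k}$, $(p_j)_{j\le k}$ of the new path.

As usual in distribution-free regression, the joint law of these variables is not given to the estimator. The scheme of Section 2.3 is an estimator in this sense.

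**Theorem 4.** *There are absolute constants $c,C>0$ such that, for $N,K\ge2$, $M\ge1$ and $0\le\alpha\le NK/M$,*
$$c\,\mathfrak r\le\inf_{\tilde Z}\ \sup_{\mathcal C(\alpha)}\ h\sum_k\mathbb E|\tilde Z_k-Z^N_k|^2\le C\,\mathfrak r,\qquad \mathfrak r=\min\Big\{1,\ \frac KM+\sqrt{\frac{\alpha NK}M}\Big\}.$$

For example, if $M=NK$ and $\alpha=1/N$, the best possible error is of order $N^{-1/2}$, whereas $K/M+\alpha=2/N$. In the remaining range $\alpha>NK/M$, the rate (3) has the order of the projection error $\alpha$ itself.

*Proof.* For the upper bound, apply Theorem 3 with $R=1$, $C_f=1/8$ and $\lambda$ as in Corollary 1(b). Use $\alpha\le\sqrt{\alpha NK/M}$, and note that the truncated error is at most $4$.

For the lower bound, we may assume $|\tilde Z_k|\le1$.

*Step 1: a family of problems.* Put
$$u=\sqrt{\alpha NM/K}\le N,\qquad L=\max(1,\lceil u/2\rceil),\qquad J=K-1.$$
Then $L\le N-1$, $L\ge(1+u)/3$ and $L(L-1)\le u^2$.

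Choose disjoint events $D_1,\dots,D_J$ determined by $\Delta W_0$, each of probability
$$\varpi=\min\{L/(4M),\,1/J\}.$$
For parameters $\theta_{i,k}\in[-1,1]$, set
$$Z^N_0=0,\qquad Z^N_k=\sum_i\theta_{i,k}\mathbf 1_{D_i}\quad(k\ge1),\qquad\Phi^N=\sum_kZ^N_k\Delta W_k.$$
The discrete solution has $Y^N_k=\sum_{j<k}Z^N_j\Delta W_j$, and $\varepsilon_N=0$.

Cut $\{1,\dots,N-1\}$ into $\lceil(N-1)/L\rceil$ consecutive blocks of length at most $L$. Let $k^-$ be the first element of the block containing $k$. Take $p_0=0$ and
$$p_k=(\mathbf 1_{D_1},\dots,\mathbf 1_{D_J},Y^N_{k^-})\qquad(k\ge1).$$
Then $a'_k=0$, $a_0=0$, and for $k\ge1$,
$$a_k\le\mathbb E|Y^N_k-Y^N_{k^-}|^2\le J\varpi(L-1)h\le\frac{KL(L-1)}{4MN}\le\alpha.$$
All these problems belong to $\mathcal C(\alpha)$.

*Step 2: unobserved directions.* Give the $\theta_{i,k}$ independent priors with density $\cos^2(\pi t/2)$ on $[-1,1]$. This density has Fisher information $\pi^2$.

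Fix $i$ and a block $I$, and write $\theta=(\theta_{i,k})_{k\in I}$. Condition on all the other parameters and on all $M+1$ Brownian paths, with the new path in $D_i$. Let $n_i$ be the number of simulated paths in $D_i$.

The simulated data depend on $\theta$ only through the $n_i$ linear forms $\sum_{k\in I}\theta_{i,k}\Delta W^m_k$. For $k\in I$, the past of the new path does not depend on $\theta$. Hence $\tilde\theta=(\tilde Z_k)_{k\in I}$ is invariant under translations of $\theta$ by a subspace of dimension at least $|I|-n_i$.

Let $v$ be a unit vector of that subspace, and let $\varrho$ be the prior density of $\theta$. We integrate by parts along the lines parallel to $v$, as in the van Trees inequality [9]:
$$\mathbb E\big[\{v\cdot(\theta-\tilde\theta)\}\{v\cdot\nabla\log\varrho(\theta)\}\big]=-1.$$
The second factor has second moment $\pi^2$. By Cauchy–Schwarz, $\mathbb E\{v\cdot(\theta-\tilde\theta)\}^2\ge\pi^{-2}$. Summing over an orthonormal basis of the subspace gives
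$$\mathbb E|\theta-\tilde\theta|^2\ge\pi^{-2}(|I|-n_i).$$

*Step 3: summation.* The variable $n_i$ is independent of the new path, and $\mathbb En_i\le L/4$. Also $\lceil(N-1)/L\rceil L\le2(N-1)$. The risk averaged over the prior is therefore at least
$$\frac{hJ\varpi}{\pi^2}\sum_I\Big(|I|-\frac L4\Big)\ge\frac{hJ\varpi(N-1)}{2\pi^2}\ge\frac{J\varpi}{4\pi^2}.$$
Finally,
$$J\varpi\ge\min\Big\{1,\frac{K(1+u)}{24M}\Big\}\ge\frac{\mathfrak r}{24}.$$
The supremum over the class is at least the average over the prior. ∎

## 7. Choice of the parameters

We count the operations needed for a squared error $O(1/N)$. Suppose that $\mathcal E_N=O(h)$ and that the solution is bounded. As in [10], we work on a fixed domain of $\mathbb R^{d'}$ for $X_k$ and neglect localization. The domain is cut into cubes of edge $\delta$, each carrying a bounded number of basis functions. The regressions and the leverages are then computed cube by cube, at total cost $O(NM)$.

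### 7.1. Lipschitz solutions

Under the additional flow assumption (H4) of [11], Proposition 3 of that paper shows that $Y^N_k$ and $\sqrt hZ^N_k$ are uniformly Lipschitz functions of $X_k$. For indicator bases this gives $a_k+ha'_k\le C\delta^2$.

In Corollary 1(a), take $\delta=h$, so that $K\asymp N^{d'}$, and take $M=NK$. The cost is $N^{d'+2}$. Up to logarithms, the cost given in [10] is $N^{2d'+4}$ for the scheme of [15], and $N^{d'+4}$ for its variant with resimulated steps.

### 7.2. Smooth solutions

Suppose that local polynomials give $a_k\le C\delta^{2s+2}$ and $a'_k\le C\delta^{2s}$ for some $s\ge1$. Take
$$\delta=N^{-1/(2s)},\qquad K\asymp N^{d'/(2s)},\qquad\lambda=N^{1/s-1},\qquad M=N^{2-1/s}K.$$
Both $\lambda\sum_ka_k$ and $K/(\lambda M)$ are then $O(1/N)$. The cost is $N^{3-1/s}K$. It falls to $N^2K$ when Corollary 1(c) applies with $\kappa=O(K)$.

For comparison, the bounds in [4, 12] require at least $N^2K$ samples at each date, and the bound in [13] requires $NK$ full paths at each date. Each of these leads to at least $N^3K$ operations.

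## 8. Conclusion

One set of simulated paths suffices to solve a Lipschitz BSDE with the statistical error of a single regression. Together with the projection error, this gives the rate (3), which is optimal among distribution-free estimators for discrete BSDEs with bounded $Z$.

Two questions remain. Our estimates concern the modified scheme (6)–(7), and we do not claim them for the original iteration of [11]. Also, the terminal values in Theorem 4 do not satisfy (H3) with a uniform constant. We have not determined whether another estimator could use that regularity to remove the square root term in (3) for arbitrary bases.
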